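# q-state Potts model on the Apollonian network: exact scaling and the onset of criticality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ferromagnetic $q$-state Potts model on the Apollonian network is analyzed rigorously for every integer $q\ge2$. For uniform couplings, the free energy and the spontaneous magnetization are analytic at all temperatures, and the high-temperature decay of the magnetization is found exactly up to a bounded factor. For a broad class of degree-dependent couplings, the critical temperature is shown to be comparable to the norm of the matrix of couplings between generations. When this norm is finite, there is a transition at finite temperature, and it is continuous for every $q$. This includes the couplings $(kk')^{-\mu}$ with $0<\mu<1$, previously reported to give order at all temperatures.

## I. Introduction

The Apollonian network (AN) [1,2] is a standard testing ground for statistical mechanics on scale-free graphs. It has hubs and many short loops, yet its recursive construction permits exact decimation. Studies of ferromagnets on it have repeatedly found order at every temperature, with or without quenched disorder [3,4].

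Araújo, Andrade, and Herrmann [5] asked whether a larger number $q$ of spin states changes this picture. Their simulations and transfer matrix (TM) iterations showed no critical point for any $q$. They fitted the magnetization by $e^{-\phi(q)T}$ with $\phi(q)\approx0.18q+0.17$, and asked whether nonuniform couplings could produce criticality. For the Ising model with couplings $(kk')^{-\mu}$ between nodes of degrees $k$ and $k'$, an earlier TM study had answered in the negative: it reported order at all temperatures for $\mu<1$ [6].

Serva, Fulco, and Albuquerque [7] later gave exact series and product formulas for Ising models on a regularized AN. They confirmed that the uniform ferromagnet has no transition, and found infinite-order transitions in models with antiferromagnetic bonds. For percolation, an exponentially small order parameter was obtained on the AN [8] and on the related pseudofractal network [9,10]. On uncorrelated networks, degree-dependent couplings are described by a shifted degree exponent [11], and the Potts transition can be of first order [12].

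Here we prove the absence of criticality for uniform couplings and every $q$, and replace the fitted laws for the magnetization and the crossover temperature by exact asymptotics. We then determine how far this absence extends. For a broad class of ferromagnetic couplings we give a necessary and sufficient condition for a transition at finite temperature, and prove that the transition is continuous. The condition holds for all $0<\mu<1$, which corrects the conclusion of Ref. [6].

Section II defines the model, and Section III sets up the recurrence maps. The theorems are stated and proved in Section IV, and Section V concludes. Three supporting arguments are given in the Appendix.

## II. Apollonian network and Potts model

Starting from a triangle, each generation places a node inside every face and links it to the three corners. After $n$ generations there are $N=(3^n+5)/2$ nodes. A node inserted at generation $g$ has *level* $\ell=n-g$ and degree $3\cdot2^\ell$. We give the outer nodes the levels $n,n+1,n+2$. This convention concerns $O(2^n)$ bonds and does not affect the thermodynamic limit.

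A *cell* of order $j$ is a face of generation $n-j$, together with the nodes inserted in it (its interior) and the bonds with at least one interior end. Its corners have distinct levels, the lowest being $j$. A cell of order $j+1$ with corners $a,b,c$ consists of a center $d$ of level $j$, the bonds $da,db,dc$, and three subcells $abd,acd,bcd$. The lowest of $a,b,c$ is the *parent* of $d$. Thus a node of level $j$ and its parent are corners of a common cell of order $j$.

With $\sigma_v\in\{1,\dots,q\}$ and $\beta=1/T$, the model is

$$-\beta\mathcal H=\beta\sum_{\langle vw\rangle}J_{\ell(v)\ell(w)}\,\delta(\sigma_v,\sigma_w)+h\sum_v\frac{q\,\delta(\sigma_v,1)-1}{q-1}.\tag{1}$$

The symmetric matrix $J=(J_{ij})_{i,j\ge0}$ has zero diagonal and bounded positive entries elsewhere. We always assume

$$J_{i+1,j}\le J_{ij}\qquad(i>j).\tag{2}$$

Where stated, we also assume that for some $\kappa\in(\frac12,1]$

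$$J_{i+1,j}\ge\kappa J_{ij}\qquad(i>j).\tag{3}$$

We write $\|J\|\in(0,\infty]$ for the operator norm on square-summable sequences.

We use the random-cluster representation at $h=0$. A set of open bonds has weight $q^{\#\text{clusters}}\prod(e^{\beta J}-1)$, the measure is denoted by $\varphi$, and $\leftrightarrow$ means connection by open bonds. Pinning spins to state 1 corresponds to wiring those nodes together. The magnetization of a node is then its probability of being connected to them. The following facts are standard (Ref. [13], Chaps. 1 and 3).

* **(R1)** Increasing events are positively correlated, as are decreasing events. Increasing events become more likely when couplings are raised, bonds are added, or nodes are wired.
* **(R2)** Given all other bonds, a bond is open with probability between $1-e^{-\beta J/q}$ and $1-e^{-\beta J}$.
* **(R3)** Given the outside, the law in a cell lies between the free and wired measures, and is within a factor $q^2$ of the free one. On bond-disjoint subgraphs, $\varphi$ dominates independent free measures.
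* **(R4)** In a free measure, given that $c$ is connected to neither $a$ nor $b$, the probability of $a\leftrightarrow b$ is at most its value with $c$ deleted. This follows from (R1) by conditioning on the cluster of $c$.

The spontaneous magnetization $m(T)$ is the right derivative of $\lim N^{-1}\ln Z$ at $h=0$. Let $m_j$ be the magnetization per node, as $n\to\infty$, when all nodes of level $\ge j$ are pinned. Then (Appendix, part 1)

$$m=\inf_j m_j=\lim_j m_j,\qquad m_j=3^{-j}(1+2M_j).\tag{4}$$

Here $M_j$ is the expected number of interior nodes connected to the corners of a wired cell of order $j$, averaged over cells. A random cell is reached by repeatedly replacing a random corner by the center, so its corner levels have a limiting law. Hence $M_j$ exists and is continuous in $T$. By (R1), $m$ is nonincreasing in $T$. We set $T_c=\sup\{T:m(T)>0\}$, with $T_c=0$ if this set is empty.

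## III. Transfer matrix and recurrence maps

### A. Uniform couplings

Let $J_{ij}=1$ for $i\neq j$, and add to each cell its three sides at half strength. Let $r_j,s_j,t_j$ be its partition functions when three, exactly two, or none of the corner spins agree. Then $r_0=e^{3\beta/2}$, $s_0=e^{\beta/2}$, $t_0=1$. Summing over the center gives the maps of Ref. [5], where a prime denotes the next order:

$$r'=r^3+(q-1)s^3,\quad s'=rs^2+s^3+(q-2)st^2,\quad t'=3s^2t+(q-3)t^3.\tag{5}$$

The random-cluster expansion gives $t=Z_0$, $s=Z_0+Z_1$, and $r=Z_0+3Z_1+Z_2$. The nonnegative weights $Z_0,Z_1,Z_2$ correspond to no corners, one given pair, or all three being connected. They are polynomials in $q$, so this also defines $t$ for $q=2$, and (5) remains valid.

Put $u=(s/t)^2-1$ and $\rho=rt^2/s^3$, so that $u_0=e^\beta-1$ and $\rho_0=1$. Then

$$1+u'=(1+u)(S/D)^2,\qquad\rho'=RD^2/S^3,\tag{6}$$

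where $D=q+3u$, $S=(1+u)^2\rho+u+q-1$, and $R=(1+u)^3\rho^3+q-1$.

Since $r\ge3s-2t$, we have $S-D=sr/t^2-2(s/t)^2+1\ge(s/t-1)^2$. Therefore

$$1+u'\ge(1+u)\left[1+\frac{(\sqrt{1+u}-1)^2}{q+3u}\right]^2.\tag{7}$$

So $u_j$ increases, and once it reaches any $\delta>0$ it grows at least exponentially, at a rate depending only on $\delta$ and $q$.

Given that $c$ is connected to neither $a$ nor $b$, the event $a\leftrightarrow b$ has probability $Z_1/(qZ_0+Z_1)$. By (R4) and (R1), two corners of a cell of order $j$ are therefore connected in the network with probability at least

$$\pi_j=1-\frac{q}{\sqrt{1+u_j}+q-1}.\tag{8}$$

For the magnetization, let $\mathbf e_\sigma\in\mathbb R^q$ be the $\sigma$th unit vector minus $(1/q,\dots,1/q)$. Let $\mathbf M_j(a,b,c)$ be the sum of $\langle\mathbf e_{\sigma_v}\rangle$ over the interior, given the corner states $a,b,c$. Then $\mathbf M_j(1,1,1)=M_j\mathbf e_1$. The center of a cell of order $j+1$ has the law

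$$P_j(d|a,b,c)\propto(1+u_j)^{\delta_{ad}+\delta_{bd}+\delta_{cd}}\rho_j^{\delta_{abd}+\delta_{acd}+\delta_{bcd}}.$$

Hence $\mathbf M_0=0$ and

$$\mathbf M_{j+1}=\mathcal L_j\mathbf M_j+\mathbf b_j,\tag{9}$$

where $\mathbf b_j=\sum_dP_j\,\mathbf e_d$ and $\mathcal L_jF=\sum_dP_j\,[F(a,b,d)+F(a,c,d)+F(b,c,d)]$.

### B. General couplings

For general $J$ the exact maps involve infinitely many variables. We bound them from both sides by one quadratic map, which turns out to be a Cholesky factorization.

**Lemma 1.** *Let $K$ be symmetric, with nonnegative entries and zero diagonal. Define a strictly lower triangular matrix $Y$ and a diagonal matrix $\Lambda$ by*

$$Y_{ij}=K_{ij}+\sum_{l<j}Y_{il}Y_{jl}\quad(i>j),\qquad\Lambda_i=\sum_{l<i}Y_{il}^2.\tag{10}$$

*Then $\|K\|\le1+\sup_i\Lambda_i$. If $\|K\|<1$, then $\Lambda_i\le\|K\|^2/(1-\|K\|)$.*

*Proof.* On each leading block, (10) says that $(I-Y)(I-Y)^{\mathsf T}=I-K+\Lambda$. The left side is positive, and the norm of a block of $K$ is its largest eigenvalue. This gives the first claim.

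The vectors $y=(Y_{il})_{l<i}$ and $k=(K_{il})_{l<i}$ satisfy $(I-Y)y=k$. Hence $\Lambda_i=k^{\mathsf T}(I-K+\Lambda)^{-1}k\le|k|^2/(1-\|K\|)$, and $|k|\le\|K\|$. ∎

**Lemma 2.** *Let $X_{ij}=\beta J_{ij}+2\sum_{l<j}X_{il}X_{jl}$ for $i>j$. If $\bar X=\sup X_{ij}<1/3$, then $m=0$.*

*Proof.* Give a self-avoiding path the weight $\prod\beta J$. By (R2), this bounds the probability that the path is open.

Consider a cell of order $k$ with corners $a,b$ of levels $i,j$. We claim that the paths from $a$ to $b$ through its interior have total weight at most $\sum_{l<k}X_{il}X_{jl}$. In a cell of order $k+1$, such a path either avoids the center $d$ and lies in the subcell $abd$, or splits at $d$. The part from $a$ to $d$ is a single bond or lies in one of two subcells. By induction, its total weight is at most $\beta J_{ik}+2\sum_{l<k}X_{il}X_{kl}=X_{ik}$. The other part gives $X_{jk}$, which proves the claim.

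Let $B_k$ be the supremum, over cells of order $k$, of the total weight of paths that leave a given corner and then stay in the interior. Splitting at the center again gives $B_{k+1}\le2B_k+\bar X(1+3B_k)$. Thus $M_k\le3B_k=O((2+3\bar X)^k)=o(3^k)$, and (4) gives $m=0$. ∎

For the opposite bound, fix $L\ge0$ and define a product measure $\nu_L$. The graph induced by the interior of each cell of order $L$ carries its free random-cluster measure. Every other bond is open independently with probability $1-e^{-\beta J/q}$. By (R1)–(R3), $\nu_L$ has positive correlations and is dominated by $\varphi$, with or without pinning.

For $i>j\ge k\ge L$, take a cell of order $k$, give two corners $a,b$ the couplings of levels $i,j$, and delete the third corner. Let $e^{-F_k(i,j)}$ be the $\nu_L$-probability that $a\not\leftrightarrow b$. Define

$$H_{ij}=\beta J_{ij}/q+F_j(i,j),\qquad\eta_j=H_{j+1,j}.$$

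**Lemma 3.** *Assume (3), and put $\Phi(x,y)=-\ln[1-(1-e^{-x})(1-e^{-y})]$. For $i>j\ge L$,*

$$\kappa H_{ij}\le H_{i+1,j}\le H_{ij},\tag{11}$$

$$H_{ij}\ge\beta J_{ij}/q+\sum_{L\le k<j}\Phi(H_{ik},H_{jk}).\tag{12}$$

*Moreover, there is a constant $A=A(\kappa)$ such that $m>0$ whenever $\eta_j>A$ for some $L$ and some $j\ge L$.*

*Proof.* Condition on all bonds not touching $a$. Then $a\not\leftrightarrow b$ has probability $e^{-U_i}$, where $qU_i/\beta$ is the total coupling of $a$ to the interior nodes already connected to $b$. The law of that set of nodes does not depend on $i$, and $\kappa U_i\le U_{i+1}\le U_i$. Jensen's inequality $\langle e^{-\kappa U}\rangle\le\langle e^{-U}\rangle^\kappa$ gives (11).

In a cell of order $k+1$ with $k\ge L$, the following three events are independent:

* $a$ is joined to $b$ through the interior of $abd$;
* $a$ is joined to $d$ directly or through the interior of $acd$;
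* $b$ is joined to $d$ directly or through the interior of $bcd$.

Hence $F_{k+1}(i,j)\ge F_k(i,j)+\Phi(H_{ik},H_{jk})$, which gives (12). This is a weighted version of the pseudofractal recursion [9,10].

Since $\Phi(x,y)\ge\min(x,y)-1$, Eqs. (11) and (12) imply

$$\eta_l\ge\sum_{p=1}^{p_0}(\kappa^p\eta_{l-p}-1)\qquad\text{for any }p_0\le l-L.$$

Because $\kappa>1/2$, we can choose $p_1$ with $\lambda=\sum_{p=1}^{p_1}\kappa^p>1$. Put $B=2p_1/(\lambda-1)$ and $A=\kappa^{-p_1}(B+p_1)$. If $\eta_j>A$, repeated use of $p_0=1$ shows that $\eta_j,\dots,\eta_{j+p_1-1}\ge B$. If $p_1$ consecutive terms are at least some $B'\ge B$, the next is at least $\lambda B'-p_1\ge B'(\lambda+1)/2$. So $\eta_l$ grows at least exponentially.

A node of level $l$ is connected to its parent with probability at least $1-e^{-\eta_l}$, and nodes of level $j$ have density $2\cdot3^{-j-1}$. Following the chain of parents and using positive correlations, we get $m\ge2\cdot3^{-j-1}\prod_{l\ge j}(1-e^{-\eta_l})>0$. ∎

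## IV. Results and discussion

### A. Uniform couplings

The correlation length of Ref. [5] is $\xi_n=-1/\ln G_n$, where $G_n$ is the probability that two given outer nodes are connected. Let $T^*(n)$ be the temperature at which $\xi_n$ equals a fixed positive threshold. The symbol $\asymp$ means that the ratio lies between two positive constants depending only on $q$.

**Theorem 1.** *For uniform couplings and every $q\ge2$, the free energy and $m$ are real analytic on $0<T<\infty$, and $m>0$. As $T\to\infty$,*

$$m(T)\asymp T^{\alpha}\exp\!\left(-\frac q2\ln\frac32\;T\right),\qquad\alpha=-\frac14+\left(\frac q2-2\right)\ln\frac32.\tag{13}$$

*As $n\to\infty$,*

$$T^*(n)=\frac{2n}{q}+\left(1-\frac4q\right)\ln n+O(1).\tag{14}$$

*Proof.* In the variables $x=s/r$ and $y=t/s$, Eq. (5) reads

$$x'=x^2\,\frac{1+x+(q-2)xy^2}{1+(q-1)x^3},\qquad y'=xy\,\frac{3+(q-3)y^2}{1+x+(q-2)xy^2}.$$

For real $T$, Eq. (7) gives $y_j\to0$. From $x\le1/(3-2y)$ we get $\limsup x_j\le1/3$, and then the first map gives $x_j\to0$. The map vanishes to second order at the origin. Therefore $(x_j,y_j)$ is analytic and tends to zero geometrically, uniformly in a complex neighborhood of any $T>0$. The free energy $f$, given by

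$$-\beta f=\lim N^{-1}\ln r_n=3\beta+2\sum_{j\ge0}3^{-j-1}\ln[1+(q-1)x_j^3],$$

is thus analytic.

The weights of the possible center states are in the ratios $1:x^3$, or $1:x:xy^2$, or $1:y^2$, according as three, two, or no corners agree. In the same neighborhood, for large $j$, it follows that $\sum_d|P_j|\le1+O(|x_j|+|y_j|)$ and $P_j(1|1,1,1)=1+O(|x_j|)$. By (9), $3^{-j}\mathbf M_j$ is bounded, and $3^{-j}M_j$ changes by $O(|x_j|+3^{-j})$ per step. So $m_j$ converges uniformly and $m$ is analytic. Following parents and using (7) and (8) gives $m\ge\prod_{l\ge0}\pi_l>0$.

Now fix a small $\delta>0$, and let $j_*$ be the first $j$ with $u_j\ge\delta$. Part 2 of the Appendix shows that, as $T\to\infty$,

$$j_*=\frac{qT}{2}+\left(2-\frac q2\right)\ln T+O(1),\qquad M_{j_*}\asymp2^{j_*}T^{-1/4}.\tag{15}$$

Each corner of a cell of order $j_*$ is connected to nodes of arbitrarily high level with probability at least $\prod_{l\ge j_*}\pi_l$. By (7), this product is at least some $c_0>0$ independent of $T$. Then (R1) and (R3) give $q^{-2}c_0^3\,m_{j_*}\le m\le m_{j_*}$. Thus $m\asymp(2/3)^{j_*}T^{-1/4}$, which is (13).

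Finally, for $n<j_*$ the law of the outer spins is uniform up to a factor $1+O(\delta)$, so $G_n=O(\delta)$. By (7) and (8), $G_n\to1$ as $n-j_*\to\infty$, uniformly in $T$. Choosing $\delta$ small enough for the given threshold, we get $n=j_*(T^*)+O(1)$. Inverting (15) gives (14). ∎

The exact decay rate is therefore $\phi(q)=\frac q2\ln\frac32\approx0.203q$, with no constant term. The power prefactor offers an explanation for the fit in Ref. [5]: at $T=7$, the right side of (13) has logarithmic slope about $-(0.174q+0.15)$. The coefficient of $n$ in $T^*$, fitted there by a power of $\log q$, is exactly $2/q$.

### B. Degree-dependent couplings

**Theorem 2.** *Assume (3). There is a constant $c(\kappa)>0$ such that, for every $q\ge2$,*

$$\frac{c(\kappa)}{q}\,\|J\|\le T_c\le5\,\|J\|.\tag{16}$$

*In particular, the system is ordered at all temperatures if and only if $\|J\|=\infty$.*

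*Proof.* Let $T\ge5\|J\|$ and apply Lemma 1 to $K=2\beta J$, for which $Y=2X$ and $\|K\|\le2/5$. It gives $\Lambda_i\le4/15$, so $\bar X\le1/\sqrt{15}<1/3$. By Lemma 2, $m=0$.

Conversely, suppose $m=0$ and take $L=0$ in Lemma 3. Then $H_{ij}\le\eta_j\le A$ for all $i>j$. For $x,y\le A$,

$$\Phi(x,y)\ge\frac{x}{1+x}\,\frac{y}{1+y}\ge\gamma xy,\qquad\gamma=(1+A)^{-2}.$$

Let $Y$ solve (10) with $K=\gamma\beta J/q$. Induction on $j$ in (12) gives $Y_{ij}\le\gamma H_{ij}$. Using (11) and (12) once more,

$$\Lambda_i\le\frac{\gamma^2}{\kappa}\sum_{k<i}H_{i+1,k}H_{ik}\le\frac\gamma\kappa\,\eta_i\le\frac{2A}{(1+A)^2}\le\frac12.$$

Lemma 1 now gives $\gamma\beta\|J\|/q\le3/2$. So the lower bound holds with $c=2\gamma/3$. ∎

For product couplings $J_{ij}=w_iw_j$ with nonincreasing $w$, the norm lies between $\sum_{i\ge1}w_i^2$ and $\sum_{i\ge0}w_i^2$. Three cases illustrate the criterion.

* Couplings that depend only on the age of a bond, $J_{ij}=w_{\min(i,j)}$, have $\kappa=1$ and $\|J\|=\infty$. They never produce a transition, however fast $w$ decays.
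* The couplings $(\ln k\,\ln k')^{-\omega}$ with $0<\omega\le1$ give $T_c<\infty$ exactly when $\omega>1/2$.
* The couplings $(kk')^{-\mu}$ have $\kappa=2^{-\mu}$ and $\sum_i w_i^2=9^{-\mu}/(1-4^{-\mu})$. Hence $0<T_c<\infty$ for every $0<\mu<1$, and $T_c\asymp1/\mu$ as $\mu\to0$.

For $q=2$, the last case contradicts the numerical conclusion of Ref. [6]. Only the upper bound in (16), which rests on path counting, is needed for this. It also differs from the rule for uncorrelated networks [11], which would give $T_c=\infty$ up to $\mu=1-\ln3/\ln4\approx0.21$.

### C. Continuity of the transition

Take a cell of order $j$ with two corners of levels $j$ and $j+1$ and the third deleted. Let $g_j$ be the probability, in the free random-cluster measure, that the two corners are not connected. The next lemma does not require (3) and is proved in part 3 of the Appendix.

**Lemma 4.** *If $m>0$, then $g_j\to0$.*

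For $(kk')^{-\mu}$ with $\mu\ge1$, the total coupling at any node is at most 1, so $g_j\ge e^{-\beta}$ by (R2). Hence $T_c=0$, in agreement with Ref. [6]. This completes the phase diagram in $\mu\geq 0$ and shows that $\kappa>1/2$ cannot be relaxed in Theorem 2.

**Theorem 3.** *Assume (3) and $\|J\|<\infty$. For every $q\ge2$, $m(T_c)=0$ and $m(T)\to0$ as $T\uparrow T_c$.*

*Proof.* We show that order can always be detected in a finite cell, a strategy familiar from percolation [14]. Suppose $m(T)>0$. We claim that $\eta_L$, computed in $\nu_L$, tends to infinity with $L$.

Take a cell of order $L$ with center $d$ and corners $a,b$ of levels $L+1,L$. Under the parent relation, the interior neighbors of $a$ form a binary tree rooted at $d$. A non-root node $v$ of this tree, of level $l$, is the center of a cell with corners $w,a,z$, where $w$ is its parent. Associate with $v$ the subcell $vwz$ with $z$ deleted. This graph uses only interior nodes of the large cell, and it is a copy of the graph defining $g_l$.

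Each of these subcells has a neighbor of $a$ as its lowest corner and none in its interior. So no two are nested, and they are bond-disjoint. By (R3), the connections between nodes and their parents dominate independent percolation on the tree, with failure probabilities $g_l$.

Choose $0<\epsilon\le1/4$ with $2\kappa(1-\epsilon)>1$. By Lemma 4, there is an $i$ such that $g_l\le\epsilon$ for all $l\ge i$. The number of tree nodes of level $i$ connected to $d$ then dominates generation $L-1-i$ of a branching process with offspring law $\mathrm{Bin}(2,1-\epsilon)$. That generation has mean $(2-2\epsilon)^{L-1-i}$ and relative variance at most $\epsilon/(1-2\epsilon)\le2\epsilon$. It falls below half its mean with probability at most $8\epsilon$.

Each of these nodes has an independent bond to $a$, with coupling at least $\kappa^{L-i}J_{i+1,i}$. Therefore

$$\nu_L(a\not\leftrightarrow d)\le8\epsilon+\exp\!\left[-\frac{\beta}{2q}J_{i+1,i}\,\kappa^{L-i}(2-2\epsilon)^{L-1-i}\right].$$

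The last term vanishes as $L\to\infty$, and the same bound holds for $b$. So $\limsup_Le^{-\eta_L}\le16\epsilon$. Since $\epsilon$ is arbitrarily small, the claim follows.

Together with Lemma 3, this shows that $m(T)>0$ if and only if $\eta_L>A$ in $\nu_L$ for some $L$. Each $\eta_L$ is continuous in $T$, being defined on a finite graph. So $\{T:m>0\}$ is open, and $m(T_c)=0$. By (4), $\limsup_{T\to T_c}m(T)\le m_j(T_c)$ for every $j$, and $m_j(T_c)\to0$. ∎

## V. Conclusions

For uniform couplings, the Potts model on the AN has no critical point for any $q$, and its magnetization and crossover temperature obey (13) and (14). Within the class (2)–(3), this persistence of order holds exactly when the coupling matrix is unbounded as an operator. Otherwise there is a transition at finite temperature. The magnetization vanishes continuously there even for large $q$, in contrast to the first-order transitions found on uncorrelated networks [12].

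We have not determined the critical exponents of this transition, the optimal constants in (16), or the bounded factor in (13). The dependence of the exponents on $\mu$ and $q$ is a natural next question.

## VI. Appendix

### 1. Proof of Eq. (4)

The argument follows Lebowitz and Martin-Löf [15]. Let $p_j(h)$ be the limit of $N^{-1}\ln Z$ with all nodes of level $\ge j$ pinned. These nodes have density $3^{-j}$, and there are $2\cdot3^{-j}$ cells of order $j$ per node. This gives the formula for $m_j=p_j'(0)$.

For $h\ge0$, represent the field by bonds to an extra spin in state 1. The random-cluster expansion shows that, among all configurations of the nodes of level $\ge j$, the constant 1 has the largest weight. Removing the pinning therefore raises $p_j$ by at most $3^{-j}\ln q$, and the unpinned limit is $p=\lim p_j$.

By (R1), $p_j'(h)$ is nonincreasing in $j$. Hence

$$\frac{p(h)-p(0)}h=\inf_j\frac{p_j(h)-p_j(0)}h.$$

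By convexity, the infimum of each quotient over $h>0$ is the right derivative at zero. Exchanging the two infima gives $m=\inf_jm_j$.

### 2. Proof of Eq. (15)

Let $u\le\delta$ and $z=\rho-1$, and suppose $|z|\le u^3$. Then

$$\frac SD=1+\frac{u^2+z}{D}+O(u^4),\qquad\frac RD=1+\frac{3u^2+u^3+3z}{D}+O(u^4).$$

By (6), $z'=u^3/q+O(u^4)$ and $u'=u+2u^2/q+O(u^3)$. For small $\delta$, the hypothesis $|z|\le u^3$ thus propagates from $z_0=0$, and $u<u'\le2u$. For $1\le j<j_*$ we have $z_j=u_j^3/q+O(u_j^4)$, and (6) becomes

$$u'=u+\frac2qu^2+\frac2q\left(1-\frac2q\right)u^3+O(u^4).$$

It follows that

$$\frac1{u'}=\frac1u-\frac2q+\frac2q\left(\frac4q-1\right)u+O(u^2),\qquad\ln u'=\ln u+\frac{2u}q+O(u^2).$$

As usual near a parabolic fixed point, we pass to a coordinate in which the map is nearly a translation. The function $\Psi(u)=q/(2u)-(2-q/2)\ln u$ satisfies $\Psi(u')=\Psi(u)-1+O(u^2)$, and the step $j=0$ changes it by $O(1)$. Also $\sum_{j<j_*}u_j^2=O(\delta)$, because $u^2=O(u'-u)$. Hence $j_*=\Psi(u_0)+O(1)$, which is the first part of (15). Similarly,

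$$\sum_{j\le l<j_*}\frac{2u_l}q=-\ln u_j+O(1).\tag{17}$$

Equation (9) acts on functions of $(a,b,c)$ that are symmetric in their arguments, covariant under permutations of the states, and valued in the span of the $\mathbf e_\sigma$. Give this space the scalar product of the uniform measure.

At $u=z=0$, the operator $\mathcal L$ is the sum of the averages over $a$, over $b$, and over $c$. It therefore multiplies the orthogonal $k$-body component of a function by $3-k$. Covariance removes the component $k=0$ and makes the component $k=1$ a multiple of $\mathbf E=\mathbf e_a+\mathbf e_b+\mathbf e_c$. So $\mathcal L\mathbf E=2\mathbf E$, and $\mathcal L$ has norm at most 1 on $\mathbf E^\perp$. Expanding $P_j$ gives

$$\mathcal L_j=\mathcal L+O(u_j),\qquad\mathbf b_j=\frac{u_j}q\mathbf E+O(u_j^2),\qquad\mathcal L_j\mathbf E=2\mathbf E+3\mathbf b_j.$$

Write a function as $\zeta(\mathbf E+\mathbf W)$ with $\mathbf W\perp\mathbf E$ and $\theta=\|\mathbf W\|\le1$. For small $\delta$, applying $\mathcal L_l$ gives

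$$\zeta'=\zeta\left[2+\frac{3u_l}q+O(u_l^2+u_l\theta)\right],\qquad\theta'\le\frac23\theta+O(u_l^2).$$

Start from $\mathbf b_j$, for which $\zeta\asymp u_j$ and $\theta=O(u_j)$. Then $\theta$ stays $O(\delta)$ and has a bounded sum along the orbit. By (17), the coefficient of $\mathbf e_1$ in $\mathcal L_{j_*-1}\cdots\mathcal L_{j+1}\mathbf b_j$ at $(1,1,1)$ is $\asymp u_j\,2^{j_*-j}u_j^{-3/4}$. Summing over $j$ and using $u_0\le u_j\le2^ju_0$,

$$M_{j_*}\asymp2^{j_*}\sum_{j<j_*}2^{-j}u_j^{1/4}\asymp2^{j_*}u_0^{1/4}\asymp2^{j_*}T^{-1/4}.$$

### 3. Proof of Lemma 4

Suppose $g_j\ge\epsilon$ for some $j\ge1$. Call a corner *isolated* in a cell if the open bonds of that cell connect it to neither of the other corners.

*Step 1. In any cell of order $j-1$, a corner $a$ of level at least $j+1$ is isolated with free probability at least $\epsilon^2/4$.*

Let $d$ be the lowest corner and $b$ the remaining one. By (2) and (R1), we may assume that $a$ and $b$ have levels $j+1$ and $j$. The cell is then the subcell $abd$ of the graph defining $g_j$, so its free measure satisfies $\varphi(a\not\leftrightarrow b)\ge\epsilon$.

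Let $g'$ be the free probability of $a\not\leftrightarrow d$ in this cell with $b$ deleted. The graph defining $g_j$ contains a copy of this smaller graph between $a$ and $d$, and a copy with couplings at least as large between $b$ and $d$. Hence $\epsilon\le2g'$.

If $a\not\leftrightarrow b$, then $a$ or $b$ is isolated, so one of these events has probability at least $\epsilon/2$. By (R4), $\varphi(a\text{ isolated})\ge g'\,\varphi(b\text{ isolated})$. In either case the claim follows.

*Step 2. A fixed fraction of the magnetization is lost between orders $j+1$ and $j+4$.*

Every cell $\Gamma$ of order $j+4$ contains a cell $\Delta$ of order $j+1$ whose corners lie in the interior of $\Gamma$ and have levels $j+1,j+2,j+3$. It is obtained by replacing the three corners of $\Gamma$ one after another. Let $\mathcal B$ be the event that both of the following hold:

* in every cell of order $j-1$ inside $\Gamma$ but outside $\Delta$, all corners of level at least $j+1$ are isolated;
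* every bond of $\Gamma$ that is not a bond of $\Delta$ and has both ends at levels at least $j-1$ is closed.

On $\mathcal B$, no open path leads from a corner of $\Delta$ to a corner of $\Gamma$. The event involves at most $3^5$ cells and $3^6$ further bonds. By Step 1 and (R1)–(R3), its probability in the wired measure on $\Gamma$, given the bonds of $\Delta$, is at least some $c_1>0$. This constant depends only on $\epsilon$, $q$, and $\beta\sup J_{il}$.

For a node $v$ in the interior of $\Delta$, it follows that

$$\varphi^{\rm wired}_\Gamma(v\leftrightarrow\text{corners of }\Gamma)\le(1-c_1)\,\varphi^{\rm wired}_\Delta(v\leftrightarrow\text{corners of }\Delta).$$

By (2), $\Delta$ has the strongest couplings among cells of order $j+1$, so its expected number of connected interior nodes is at least $M_{j+1}$. Every other node contributes a nonnegative amount to $m_{j+1}-m_{j+4}$. Thus

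$$m_{j+1}-m_{j+4}\ge2\cdot3^{-j-4}c_1M_{j+1}=\frac{c_1}{27}\left(m_{j+1}-3^{-j-1}\right).$$

The left side tends to zero as $j\to\infty$. If $g_j\ge\epsilon$ for infinitely many $j$, then $m=0$. ∎
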